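# Negative activation energy and the low-temperature rate law of an isomerization reaction in a segregating mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Ising model with spin flips and spin exchanges indicate that an isomerization reaction departs from Arrhenius behavior when the isomers also segregate. We derive the low-temperature rate law of this model rigorously. On an $L\times L$ lattice the mean completion time has activation energy $4J$ at every reaction probability $p_r$. The mean rate constant, however, is not even monotonic in temperature when $p_r$ is small. Its activation energy is $4J$ above $T^*\simeq(6-4\sqrt2)JL/\ln(1/p_r)$ and zero below it. In a window around $T^*$ it takes negative values of magnitude at least proportional to $L$, so that cooling accelerates the reaction by an arbitrarily large factor. Above $T^*$ we also obtain the prefactor in closed form.

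---

Two isomers that attract their own kind and can turn into each other have two ways of lowering their energy. They can demix, or one of them can take over the whole sample. The second outcome is known as phase amplification. The simplest model of this competition is an Ising lattice on which spin exchanges represent diffusion and spin flips represent the reaction [1,2]. A basic chemical question is how the speed of the takeover depends on temperature.

Thwal and Majumder [3] studied this question by Monte Carlo simulation on a $32\times32$ lattice. They found an Arrhenius law for frequent reaction attempts and a nearly flat Arrhenius plot for rare ones. They attributed the change to the formation of slabs. Their later simulations concern domain growth and persistence [4].

Analytical results exist for the two dynamics separately. For flips alone, Spirin, Krapivsky and Redner [5] argued that a slab decays by a random walk of its walls with activation energy $4J$. The low-temperature energy landscape of this dynamics has been analyzed rigorously [6,7]. For exchanges alone, tunneling between ground states is understood both for droplets [8] and for slabs [9], and a macroscopic barrier is known to separate the two shapes [10,11]. To our knowledge, no rate law has been derived for the combined dynamics.

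In this letter we derive it for the reaction $A_1\rightleftharpoons A_2$. An Arrhenius law

$$\ln k=\text{const}-E_a/T \tag{1}$$

with a positive $E_a$ requires the rate to fall on cooling. We prove that segregation can reverse this trend, we locate the reversal, and we compute the rate on its warm side. All statements are theorems about the model of Ref. [3]. The proofs are in the Supporting Information (SI).

Spins $S_i=\pm1$, representing $A_1$ and $A_2$, occupy a periodic square lattice of even side $L\ge24$. The energy is

$$\mathscr H=-J\sum_{\langle ij\rangle}S_iS_j , \tag{2}$$

and $k_B=1$. Each step proposes the flip of a random spin with probability $p_r\in(0,1/2]$. Otherwise it proposes the exchange of a random neighboring pair. Proposals are accepted by the Metropolis rule, and $L^2$ steps make one unit of time. The initial state is drawn uniformly from the configurations of equal composition.

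The completion time $\tau_r$ is the first time at which $\chi=L^{-2}|\sum_iS_i|$ reaches a threshold $h$. We allow any $h\in[0.85,1]$; Ref. [3] uses $0.9$. As there, the rate constant is $\langle k\rangle=\langle1/\tau_r\rangle$, averaged over runs. Define

$$\epsilon=e^{-4J/T},\qquad \gamma=\frac{T}{4J}\ln\frac1{p_r},\qquad \Gamma=\Big(\frac32-\sqrt2\Big)L , \tag{3}$$

so that $p_r=\epsilon^\gamma$. We also need the integer

$$\Gamma_-=\min_{1\le n\le L^2/2}\Big\{L-1+\Big\lceil\frac n{L-1}\Big\rceil-\lceil2\sqrt n\rceil\Big\}. \tag{4}$$

It satisfies $0<\Gamma-2<\Gamma_-\le\Gamma$, and it equals $2$ for $L=32$. Below, $c$ and $C$ are positive constants that depend only on $L$ and $h$, and $x\asymp y$ means $cy\le x\le Cy$. The constants in $O(\cdot)$ are absolute.

**Theorem 1.** *There is an absolute constant $K$ such that the following hold for all $T$ and $p_r$.*

*(a) The mean completion time satisfies $\langle\tau_r\rangle\asymp p_r^{-1}e^{4J/T}$.*

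*(b) The rate constant satisfies*

$$\langle k\rangle\asymp\begin{cases}p_r, & \gamma\le\Gamma_-,\\ p_r\,e^{-4J/T}, & \gamma\ge\Gamma+K.\end{cases} \tag{5}$$

*(c) There is a continuous function $\omega:(0,\infty)\to[0,1]$, made of finitely many pieces $a\gamma+b$ with integer $a$ and $b$, such that*

$$c\,p_r\,\epsilon^{\omega(\gamma)}\le\langle k\rangle\le C\big(1+|\ln (p_r\epsilon)|\big)\,p_r\,\epsilon^{\omega(\gamma)} . \tag{6}$$

At fixed $p_r$ the variable $\gamma$ is proportional to $T$. The two regimes in Eq. (5) are therefore $T\le T_-$ and $T\ge T_+$, where

$$T_-=\frac{4J\Gamma_-}{\ln(1/p_r)},\qquad T_+=\frac{4J(\Gamma+K)}{\ln(1/p_r)} .$$

Both temperatures equal $T^*[1+O(1/L)]$, with

$$T^*=\frac{(6-4\sqrt2)\,JL}{\ln(1/p_r)} . \tag{7}$$

Cooling from $T_+$ to $T_-$ *multiplies* $\langle k\rangle$ by at least $c\,p_r^{-1/(\Gamma+K)}$. This factor diverges as $p_r\to0$.

Part (c) describes the whole Arrhenius plot. With both axes divided by $\ln(1/p_r)$, the plot converges to a polygon as $p_r\to0$. On a side where $\omega=a\gamma+b$, Eq. (6) gives $\langle k\rangle\approx p_r^{1+a}e^{-4Jb/T}$. Every limiting activation energy is thus an integer multiple of $4J$.

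By Eq. (5), $\omega$ rises from $0$ to $1$. Its first rising side has the form $a(\gamma-\gamma_0)$, with $a\ge1$ and $\gamma_0\ge\Gamma_-$. On that side

$$E_a=-4Ja\gamma_0\le-4J\Gamma_-<-(6-4\sqrt2)JL+8J . \tag{8}$$

For the lattice of Ref. [3] this gives $E_a\le-8J$.

Theorem 1 also limits the range of the Arrhenius behavior reported for large $p_r$. At every fixed $p_r$, the rate $\langle k\rangle$ stays bounded away from zero as $T\to0$. The fit $E_a=3.65(18)$ of Ref. [3] therefore cannot extend to arbitrarily low temperature. The quantity that keeps an Arrhenius form there is $\langle\tau_r\rangle$, with $E_a=4J$.

On the warm side of the reversal we can also determine the prefactors.

**Theorem 2.** *For every sufficiently large $L$ there is a $T_0>0$ such that, whenever $T<T_0$ and $\gamma\ge\Gamma+K$,*

$$\langle\tau_r\rangle=\frac{D^2}{8p_r}\,e^{4J/T}\,[1+O(1/L)],\qquad \langle k\rangle=\frac{16\,G\,p_r}{D^2}\,e^{-4J/T}\,[1+O(1/L)] . \tag{9}$$

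*Here $G=0.9159\ldots$ is Catalan's constant and*

$$D=\frac L2-\min\Big\{\frac{T}{4J}\ln\frac1{p_r},\ \frac L4\Big\}. \tag{10}$$

The proofs give the following picture. A slab can change its composition only by nucleating a new row. This costs $4J$ however fast diffusion is. A droplet loses its corners at no cost and disappears in a time of order $1/p_r$. Runs that reach a slab dominate $\langle\tau_r\rangle$, while runs that avoid one can dominate $\langle k\rangle$.

At equal composition, exchanges convert a droplet into a slab over a barrier $4J[\Gamma+O(1)]$. The main geometric step of the proof shows that no other configuration is trapped more deeply, up to an additive constant. Above $T_+$, segregation therefore produces a slab before the first reaction attempt, with probability close to one. Below $T_-$, a droplet survives long enough to react away. The trapping by slabs proposed in Ref. [3] is thus confirmed. In this limit, however, the non-Arrhenius behavior comes from the probability of avoiding a slab, and the barrier for leaving one stays at $4J$.

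Equation (10) reflects a second role of diffusion. The width of the slab performs a random walk, as in Refs. [5,7], but the walk does not have to reach zero width. Once the minority slab is thinner than about $\min\{\gamma,L/4\}$, exchanges pinch it into a droplet, which then reacts quickly. Hence $D$ is the distance that the walk must cover.

In summary, we have proved that segregation makes the rate of an isomerization reaction non-monotonic in temperature. The limiting Arrhenius plot is a polygon that includes a side of negative activation energy. Its turning temperature is given by Eq. (7), and the rate above it by Eq. (9).

These results are asymptotic in $T$ and $p_r$ at fixed $L$. The constants $c$ and $C$ in the proofs can depend exponentially on $L^2$, and we have not evaluated $K$. We therefore claim no quantitative fit to the data of Ref. [3]. The exact sides of the polygon within the bounded window $\Gamma_-<\gamma<\Gamma+K$ remain to be found. So does the limit of large $L$ at fixed $T$, where the walls of the slab are rough.

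---

# Supporting Information

This supplement proves the two theorems. Its parts are:

- S1. Notation and standard tools.
- S2. Droplets, slabs and elementary paths.
- S3. The deepest trap of the segregation dynamics.
- S4. Proof of Theorem 1(a,b).
- S5. Proof of Theorem 1(c).
- S6. Proof of Theorem 2.

## S1. Notation and standard tools

Write $p=p_r$ and $\tau=\tau_r$. Identify a configuration with its set $X$ of plus sites, and put $m(X)=\min(|X|,L^2-|X|)$. The reaction is complete on the set $\mathcal B=\{m\le(1-h)L^2/2\}$.

Let $P(X)$ be half the number of unlike bonds, so that $\mathscr H=4JP-2JL^2$. Flipping a spin with $j$ like neighbors changes $P$ by $j-2$. The *height* of a path is the maximum of $P$ along it.

We let the steps occur at the times of a Poisson process of rate $L^2$. If completion takes $N$ steps, the resulting time has mean $N/L^2$ and mean inverse $L^2/(N-1)$. Since $N\ge0.4L^2$, this leaves $\langle\tau\rangle$ unchanged and multiplies $\langle k\rangle$ by $1+O(L^{-2})$. Neither theorem is affected.

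Flips are now attempted at rate $p$ per site. Independently, exchanges are attempted at rate $(1-p)/2$ per bond. The chain is reversible with weights $\pi(X)=\epsilon^{P(X)}$. The conductance of a move $X\to X'$, meaning weight times rate, is

$$p\,\epsilon^{\max(P(X),P(X'))}\ \text{ for a flip},\qquad \tfrac{1-p}{2}\,\epsilon^{\max(P(X),P(X'))}\ \text{ for an exchange}.$$

We use three standard facts about reversible chains [12,13]. Here $\mathcal R$ denotes effective resistance.

**(T1)** Starting from $X$, the mean time spent in $Z$ before hitting a set $\mathcal A$ is at most $\pi(Z)\min\{\mathcal R(X,\mathcal A),\mathcal R(Z,\mathcal A)\}$. A path to $\mathcal A$ of height $H$ bounds the resistance by $C/(p\epsilon^H)$ if it consists of flips, and by $C/\epsilon^H$ if it consists of exchanges.

**(T2)** Starting from $X$, the probability of making a given move before time $t$ is at most $t/\pi(X)$ times its conductance. This holds because detailed balance bounds the probability of being at $Z$ by $\pi(Z)/\pi(X)$.

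**(T3)** The chain observed only while it is in a subset, called its *trace*, is reversible with the same weights. Its Dirichlet form at a function is the minimum of the original Dirichlet form over all extensions of that function.

## S2. Droplets, slabs and elementary paths

A row or column is *mixed* if it contains both signs. A mixed line contributes its number of runs of plus spins to $P$, and any other line contributes zero. We use three kinds of configuration.

- A *plus droplet* is any configuration with an all-minus row and an all-minus column. A *minus droplet* is its sign reversal.
- A *slab* of width $w$, with $1\le w\le L-1$, consists of $w$ consecutive plus rows or columns.
- A *ledge* is a slab of width at most $L-2$ together with one run of $\ell$ plus spins in an adjacent line, where $1\le\ell\le L-1$.

**Lemma 1.**

*(i) A plus droplet has $P\ge2\sqrt{|X|}$. It can be erased by flips that never raise $P$.*

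*(ii) If one move takes a plus droplet $X$ out of the class of plus droplets, then $P(X)\ge L-1+\lceil|X|/(L-1)\rceil$.*

*(iii) A configuration that is not a droplet has $P\ge L$. It is a slab if $P=L$ and a ledge if $P=L+1$.*

*Proof.* (i) Let $X$ meet $r$ rows and $q$ columns. All of them are mixed, so $P\ge r+q$, while $rq\ge|X|$. Now cut the torus along an all-minus row and an all-minus column. The first plus site in reading order has at least two minus neighbors, so flipping it does not raise $P$. Repeat.

(ii) A move creates at most one new plus site. Hence $X$ had only one all-minus column or only one all-minus row. Thus $q=L-1$ or $r=L-1$, and the bounds in (i) apply.

(iii) An unmixed row and an unmixed column cross, so they have the same sign and make the configuration a droplet. We may therefore assume that all columns are mixed. Then $P\ge L+r$, where $r$ is the number of mixed rows. If $r=0$, then $P$ is $L$ times the number of plus bands. If $P=L+1$, then $r=1$, and the mixed row and every column contain exactly one run. This is a ledge. ∎

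The next lemma is of the kind proved in Refs. [6,7]. We include a short proof.

**Lemma 2.** *From any $X$ there is a flip path of height at most $P(X)+1$ to a uniform configuration.*

*Proof.* Flip minus spins with at least two plus neighbors for as long as there are any. This never raises $P$.

Suppose the result has no plus row and no plus column. Overlapping plus runs in adjacent rows must then coincide, so each plus cluster is a rectangle. These can be erased from their corners without raising $P$.

Otherwise there is, say, a plus row. Fill the following rows one at a time, from left to right. If a row already contains a plus, start next to it; then no flip raises $P$. If it does not, the first flip raises $P$ by at most one, no later flip raises it, and the last lowers it by at least one. ∎

A *transfer* moves one plus spin to an arbitrary minus site. It can be realized by exchanges with height at most $P(X)+8$, by the following standard device. Join the two sites by a self-avoiding lattice path. Move the last plus on the path to the target, then move the previous plus to the vacated site, and so on. Every intermediate configuration differs from $X$ in at most four sites.

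For an integer $q$ with $n/L\le q\le L$, let $Y_{n,q}$ consist of the first $n$ sites of a box of width $q$, filled row by row. Then $P(Y_{n,q})\le q+\lceil n/q\rceil$. If $L$ divides $n$, then $Y_{n,L}$ is a slab.

**Lemma 3.** *$Y_{n,q}$ and $Y_{n,L}$ are joined by an exchange path of height at most $\max\{q+n/q,\ L+n/L\}+10$.*

*Proof.* Both $Y_{n,j}$ and $Y_{n,j+1}$ are Young diagrams. To pass from the first to the second, repeatedly transfer a maximal cell outside the target to a minimal missing cell of the target. Each intermediate shape is a Young diagram with at most $j+1$ columns and $\lceil n/j\rceil$ rows. Hence it has $P\le j+n/j+2$. The function $j+n/j$ is convex, and realizing the transfers adds at most $8$. ∎

## S3. The deepest trap of the segregation dynamics

**Lemma 4.** *There is an absolute constant $K_0$ such that every $X$ with $|X|=L^2/2$ is joined to a slab by an exchange path of height at most $P(X)+\Gamma+K_0$.*

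By Lemma 1(ii), the bound is sharp up to the additive constant: a nearly square droplet has $P=\lceil\sqrt2L\rceil$ and must climb to at least $3L/2$.

*Proof.* Put $n=L^2/2$. Exchanges connect all configurations of a given size, so bounded $L$ can be absorbed into $K_0$. Assume that $L$ is large. We first simplify $X$ while allowing its size to deviate from $n$ by $O(L)$. We then restore the conservation law.

*Step 1: reduction to two bands of identical rows.* Let $R_0,\dots,R_{L-1}$ be the rows of $X$. Let $|R|$ be the number of plus spins in a row $R$, and let $\kappa(R)$ be its contribution to $P$.

Consider a profile $\rho$ that assigns a row to each real $y\in[0,L)$, starting with $\rho(y)=R_{\lfloor y\rfloor}$. Put

$$M=\int_0^L|\rho(y)|\,dy,\qquad F=\int_0^L\kappa(\rho(y))\,dy .$$

We deform $\rho$ in stages $j=3,\dots,L$. At the start of stage $j$, the profile is constant on each of three intervals $[0,u)$, $[u,v)$, $[v,j)$, and is still the original one on $[j,L)$.

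On the triangle $0\le u\le v\le j$, both $M$ and $F$ are affine functions of $(u,v)$. Move $(u,v)$ along a line of constant $M$, in a direction in which $F$ does not increase, until it lies on the boundary of the triangle. One of the three intervals is then empty, so the next stage can begin. After the last stage at most two intervals remain.

For $\theta\in[0,1)$, let $X^\theta$ be the lattice configuration whose $i$th row is $\rho(i+\theta)$. At any moment of the deformation the following hold.

- At most two rows of $X^\theta$ depend on $\theta$, and the average of $|X^\theta|$ over $\theta$ is $M=n$. Hence $\big||X^\theta|-n\big|\le2L$.
- The rows of $X^\theta$ are rows of $X$ in their original order, with omissions and repetitions. By the triangle inequality for the Hamming distance, $X^\theta$ has no more unlike vertical bonds than $X$.
- The horizontal bonds contribute $F$ to $P(X^\theta)$ on average over $\theta$, and $F$ has not increased.

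Consequently some $\theta$ gives $P(X^\theta)\le P(X)$. Divide the deformation into steps in which $u$ and $v$ move by at most one, and choose such a $\theta$ at each step. Consecutive configurations then differ in at most four rows. The last one consists of at most two bands of identical rows.

*Step 2: reduction to a slab or a rectangle.* Apply Step 1 to the columns of the result. We obtain a $2\times2$ array of uniform rectangular blocks, some possibly empty. It has $P\le P(X)$ and size $n+O(L)$. Up to lattice symmetries and sign reversal there are three cases.

- *A slab.* It differs in $O(1)$ lines from a slab of width $L/2$.
- *A checkerboard*, with plus blocks $x\times y$ and $(L-x)\times(L-y)$. It has $P=2L$ and size $n+2(x-L/2)(y-L/2)$. Change $x$ to $L/2$ and then $y$ to $0$, one line at a time. Neither $P$ nor the deviation of the size increases, and we end at a slab of width $L/2$.
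- *A rectangle* $r\times q$ with $r\le q<L$. Since $rq=n+O(L)$ and $r+q\le P(X)$, we have $r=n/q+O(1)$ and
$$P(X)\ge q+n/q-O(1)\ge\sqrt2L-O(1). \tag{S1}$$
The rectangle differs from $Y_{n,q}$ in $O(1)$ rows.

We now have a sequence from $X$ to a configuration $X^*$ of size $n$, which is either a slab or $Y_{n,q}$. Its members have $P\le P(X)+O(1)$ and size $n+O(L)$. Consecutive members differ in $O(1)$ parallel lines.

*Step 3: interpolation by flips.* Suppose that $Z$ and $Z'$ differ only within $d$ rows. Assign to column $i$ its vertical bonds and the horizontal bonds to its right. Let $\delta_i$ be the change in their contribution to $P$ from $Z$ to $Z'$, and let $\bar\delta$ be the mean of the $\delta_i$.

Start just after a column at which the partial sums of $\delta_i-\bar\delta$ are maximal. From there, all cyclic partial sums of $\delta_i$ are at most $\max(0,L\bar\delta)$. Convert $Z$ into $Z'$ column by column in this order. The two seams and the partly converted column add only $O(d)$ to $P$. Since $L\bar\delta=P(Z')-P(Z)$, the height is at most $\max(P(Z),P(Z'))+O(d)$.

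We thus obtain a flip path from $X$ to $X^*$ of height $P(X)+O(1)$. Along it the size stays within $d'L$ of $n$, for an absolute constant $d'$.

*Step 4: restoring conservation.* Put $l=\lceil\sqrt{2d'L}\,\rceil$. Let $Z$ be on the flip path, with $|Z|\le n$. By averaging, some $l\times l$ window contains at least $l^2/2\ge d'L$ minus sites. Hence $|Z\cup U|=n$ for some initial segment $U$ of that window in reading order.

Call any set $Z\cup U$ of size $n$, with $U$ an initial segment of an $l\times l$ window, a *repair* of $Z$. Every such segment has $P(U)\le2l$, and $P$ is subadditive under unions.

Two repairs $Z\cup U$ and $Z\cup U'$ are joined by transfers as follows. Consider $Z\cup V\cup V'$, starting from $V=U$ and $V'=\emptyset$. Shorten $V$ site by site. Whenever the size drops, lengthen $V'$ within $U'$ until the size is $n$ again. Throughout, $P\le P(Z)+4l$.

Next, let $Z$ and $Z\cup\{x\}$ be neighbors on the path, both of size at most $n$. Take a repair of $Z$, add $x$, and shorten $U$ if necessary. The result is a repair of $Z\cup\{x\}$ that is at most one transfer away.

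Sizes at least $n$ are treated in the same way with the signs reversed. A configuration of size $n$ is its own only repair, so the pieces join up. We obtain an exchange path from $X$ to $X^*$ of height $P(X)+O(\sqrt L)$. For large $L$ this is below $P(X)+\Gamma$.

*Step 5: from the rectangle to a slab.* If $X^*=Y_{n,q}$, continue by Lemma 3, at height at most $\max\{q+n/q,\,3L/2\}+10$. Since $3L/2=\sqrt2L+\Gamma$, Eq. (S1) bounds this by $P(X)+\Gamma+O(1)$. ∎

## S4. Proof of Theorem 1(a,b)

**General bounds.** Lemma 2 gives $\mathcal R(Z,\mathcal B)\le C/(p\epsilon^{P(Z)+1})$ for every $Z$. By (T1), from any starting state $X$,

$$\mathbb E_X\tau\le\frac C{p\epsilon}. \tag{S2}$$

Jensen's inequality then gives $\langle k\rangle\ge cp\epsilon$. Completion needs at least two flip attempts, and the waiting time for two attempts has mean inverse $L^2p$. Therefore

$$cp\epsilon\le\langle k\rangle\le L^2p . \tag{S3}$$

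**Escape from a slab.** Starting from a slab of width $L/2$, we claim that for all $t$

$$\mathbb P(\tau\le t)\le C(p\epsilon t)^2 . \tag{S4}$$

Consider sizes within $L+1$ of $L^2/2$. They have $m>(L+1)^2/4$. By Lemma 1, the only states of these sizes with $P\le L+1$ are slabs, whose size is a multiple of $L$, and ledges, whose size is not.

It follows that every flip in this range has conductance at most $p\epsilon^{L+1}$. By (T2), a slab of width $L/2$ or $L/2\pm1$ undergoes a flip before time $t$ with probability at most $Cp\epsilon t$.

Let $\sigma$ be the first time at which the size equals $L^2/2\pm L$. Completion requires a further flip after $\sigma$. There are two possibilities.

- The state at $\sigma$ is a slab. The event $\sigma\le t$ and a further flip within time $t$ each cost a factor $Cp\epsilon t$.
- The state at $\sigma$ is not a slab, so it has $P\ge L+2$. By (T2), entering such a state by a flip before time $t$ has probability at most $Cp\epsilon^2t$. A further attempt within time $t$ has probability at most $L^2pt$.

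The strong Markov property now gives Eq. (S4).

The random initial state is a slab with probability at least $2^{-L^2}$. So Eq. (S4) implies $\langle\tau\rangle\ge c/(p\epsilon)$. Together with Eq. (S2), this proves (a).

**The regime $\gamma\ge\Gamma+K$.** Take $K=K_0+2$. Let $\sigma_0$ be the time that the exchange dynamics alone needs to reach a slab. Lemma 4 and (T1) give

$$\mathbb E\sigma_0\le C\epsilon^{-\Gamma-K_0}\le C\epsilon^2/p .$$

Let $\mathcal N$ be the event that a flip is attempted before $\sigma_0$. Then $\mathbb P(\mathcal N)\le L^2p\,\mathbb E\sigma_0\le C\epsilon^2$. At least two more attempts are needed after the first one. Using this and Eq. (S2),

$$\mathbb E[1/\tau;\mathcal N]\le Cp\epsilon^2,\qquad \mathbb E[\tau;\mathcal N]\le C\epsilon/p . \tag{S5}$$

Outside $\mathcal N$, the time $\tau$ is $\sigma_0$ plus an independent completion time from a slab. By Eq. (S4), the latter has mean inverse at most $Cp\epsilon$. Hence $\langle k\rangle\le Cp\epsilon$, and Eq. (S3) supplies the matching lower bound.

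**The regime $\gamma\le\Gamma_-$.** Grow a square by alternately adding a column and a row, one site at a time. This gives nested plus droplets $Q_0\subset Q_1\subset\dots\subset Q_{L^2/2}$ with $|Q_n|=n$ and $P(Q_n)=\lceil2\sqrt n\rceil$ [14]. By Lemma 1(i), $Q_n$ minimizes $P$ among plus droplets of size $n$.

Start the exchange dynamics at $Q_n$, and for the moment suppress all moves that leave the class of plus droplets. This chain is reversible. By the spectral theorem, its probability of being at $Q_n$ at any given time is at least the normalized weight of $Q_n$, and hence at least $2^{-L^2}$.

By Lemma 1(ii), Eq. (4) and (T2), the unrestricted exchange dynamics leaves the class before time $t$ with probability at most $Ct\epsilon^{\Gamma_-}\le Cpt$. The two chains agree until then. Hence there is a $\delta>0$, depending only on $L$, such that the unrestricted dynamics is at $Q_n$ with probability at least $2^{-L^2-1}$ at each time $t\le\delta/p$.

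The next flip attempt is independent of the exchanges. With probability $L^{-2}(1-e^{-\delta L^2})$, it occurs within time $\delta/p$ and at the site $Q_n\setminus Q_{n-1}$. If the state is then $Q_n$, the flip is accepted, because $P(Q_{n-1})\le P(Q_n)$.

The initial state is $Q_{L^2/2}$ with probability at least $2^{-L^2}$. Iterating over $n$ gives $\mathbb P(\tau\le\delta L^2/p)\ge c$. Thus $\langle k\rangle\ge cp$, and Eq. (S3) completes the proof of (b). ∎

## S5. Proof of Theorem 1(c)

Call a positive function of $(p,\epsilon)$ *polygonal* if it is $\asymp\epsilon^{\psi(\gamma)}$, where $\psi$ is continuous and has finitely many affine pieces with integer coefficients. The functions $p$, $1-p$ and $\epsilon$ are polygonal. The class is closed under sums, products, quotients and maxima.

Let $\mathcal L$ be the generator restricted to the $\mathsf n$ states outside $\mathcal B$. By reversibility, $-\mathcal L$ has real eigenvalues $\lambda_1\ge\dots\ge\lambda_{\mathsf n}>0$. Put

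$$\Psi(s)=\langle e^{-s\tau}\rangle,\qquad\text{so that}\qquad \langle k\rangle=\int_0^\infty\Psi(s)\,ds .$$

The quantity $\Psi(s)$ is the probability of reaching $\mathcal B$ before being killed at rate $s$. The spanning-forest formula [15] expresses it as $N(s)/\Delta(s)$, with the following ingredients.

- $\Delta(s)=\det(s-\mathcal L)=\prod_j(s+\lambda_j)$ is a sum over spanning forests directed toward $\mathcal B$ or a cemetery state. Each forest contributes the product of its rates, and an arrow to the cemetery has rate $s$.
- $N(s)$ is the same sum restricted to forests in which the starting state leads to $\mathcal B$, averaged over that state.

All nonzero coefficients of $N$ and $\Delta$ are therefore positive and polygonal. Also $\deg N\le\mathsf n-2$, because reaching $\mathcal B$ takes at least two moves.

The coefficient of $s^{\mathsf n-j}$ in $\Delta$ is $\asymp\lambda_1\cdots\lambda_j$. Hence each $\lambda_j$ is polygonal, and so is

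$$\Lambda=\max_j\lambda_j\Psi(\lambda_j).$$

Since $\Psi$ decreases, $\langle k\rangle\ge\Lambda$. For the upper bound we split the integral into three ranges.

- For $s\le\lambda_{\mathsf n}$, the integral is at most $\lambda_{\mathsf n}$. This is at most $2^{\mathsf n}\Lambda$, since $N$ increases, $\Psi(0)=1$ and $\Delta(\lambda_{\mathsf n})\le2^{\mathsf n}\Delta(0)$.
- For $\lambda_{j+1}\le s\le\lambda_j$, we have $\Delta(s)\asymp\lambda_1\cdots\lambda_j\,s^{\mathsf n-j}$. So $s\Psi(s)$ is comparable to a positive combination of powers of $s$. Such a combination is convex in $\ln s$ and is largest at an endpoint. Thus $s\Psi(s)\le C\Lambda$.
- For $s\ge\lambda_1$, the degree bound gives $\Psi(s)\le C\Psi(\lambda_1)(\lambda_1/s)^2$. The integral is at most $C\Lambda$.

It follows that $\langle k\rangle\le C\Lambda[1+\ln(\lambda_1/\lambda_{\mathsf n})]$. We have $\lambda_1\le2L^2$, and Eq. (S2) gives $\lambda_{\mathsf n}\ge cp\epsilon$.

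Writing $\Lambda\asymp p\,\epsilon^{\omega(\gamma)}$ yields Eq. (6). Letting $\epsilon\to0$ at fixed $\gamma$ in Eq. (S3) shows that $0\le\omega\le1$. ∎

## S6. Proof of Theorem 2

Put

$$w_*=\min\{\gamma,L/4\},\qquad w_1=\lceil w_*\rceil+4,\qquad w_0=w_1-15,\qquad \nu=\frac{4L}{L+2}.$$

For large $L$ we have $1\le w_0<w_1<L/2-2$. Since $w_*\ge\Gamma>0.075L$, every state in $\mathcal B$ has $m\le(w_1-1)L$.

Fix $L$. The integer $w_1$ takes finitely many values, so it suffices to consider sequences with $\epsilon\to0$, $\gamma\ge\Gamma+K$ and $w_1$ constant. Until the last step, the process starts from a slab of width $L/2$.

The $2L$ slabs of width $w$ are related by lattice symmetries. We may therefore merge them into a single vertex $w$ of weight $2L\epsilon^L$ without changing the law of $\tau$.

**Step 1: the time spent off slabs is negligible.** Apply (T1) with a slab $X$ as the starting state, and let $Z$ be a state that is not a slab.

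If $P(Z)\ge L+1$, use $\mathcal R(X,\mathcal B)\le C/(p\epsilon^{L+1})$. If $P(Z)\le L$, then $Z$ is a droplet, and Lemma 1(i) gives $\mathcal R(Z,\mathcal B)\le C/(p\epsilon^{P(Z)})$. In total, the mean time spent off slabs before completion is at most $C/p$.

**Step 2: the width performs a random walk.** Widths $w$ and $w+1$ are connected through layers of ledges with $\ell=1,\dots,L-1$. The first and last links between layers each contain $4L^2$ flips. Each of the other $L-2$ links contains $8L^2$ flips. Every such flip has conductance $p\epsilon^{L+1}$.

By symmetry the links add in series, and the effective conductance is

$$p\epsilon^{L+1}\Big(\frac2{4L^2}+\frac{L-2}{8L^2}\Big)^{-1}=2L\nu\,p\epsilon^{L+1}. \tag{S6}$$

Let $\mathcal E$ be the Dirichlet form of the trace on the slabs and $\mathcal B$. Let $\varphi$ be a function of the width that vanishes outside $I=[w_1,L-w_1]$, and set it to zero on $\mathcal B$. We claim that

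$$0\le\frac{\mathcal E(\varphi)}{2L\,p\epsilon^{L+1}}-\nu\sum_w[\varphi(w+1)-\varphi(w)]^2\le C\epsilon\max\varphi^2 . \tag{S7}$$

The lower bound follows from (T3) and Eq. (S6), by discarding all other moves.

For the upper bound, extend $\varphi$ to a function $f$ of $|X|$ alone. Between consecutive multiples of $L$, take the harmonic interpolation along the series of links in Eq. (S6). Then $f$ vanishes when $m\le(w_1-1)L$, and in particular on $\mathcal B$. Exchanges do not change $f$.

*Case $\gamma\ge L/4$.* A flip that changes $f$ has $m\ge(w_1-1)L>(L+1)^2/4$ at both ends. By Lemma 1, it is either one of the flips counted in Eq. (S6) or has conductance at most $p\epsilon^{L+2}$. This proves Eq. (S7).

*Case $\gamma<L/4$.* Redefine $f$ to be zero on all droplets. Moves between non-droplets are handled by Lemma 1(iii) as before. The only new contributions come from moves between a droplet with $m\ge(w_1-1)L$ and a non-droplet. By Lemma 1(ii), such a droplet has

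$$P\ge L-2+w_1\ge L+2+\gamma .$$

The conductance of the move is therefore at most $\epsilon^{L+2+\gamma}=p\epsilon^{L+2}$, and Eq. (S7) holds again.

By polarization, Eq. (S7) determines the generator of the trace on $I$. In units of $p\epsilon$, an interior width jumps to each neighbor at a rate tending to $\nu$. Its total rate of jumping anywhere else tends to zero.

Let $\tau_1\le\tau$ be the first time at which the process hits $w_1$, $L-w_1$ or $\mathcal B$. With Step 1, we conclude that

$$p\epsilon\,\tau_1\to\Theta\quad\text{in distribution}. \tag{S8}$$

Here $\Theta$ is the time that a simple random walk, jumping at rate $\nu$ in each direction, needs to reach distance $D_1=L/2-w_1=D+O(1)$ from its start.

**Step 3: a thin slab pinches off.** Take $n=w_0L$ and $q=\lceil\sqrt n\rceil$. Lemma 3 joins the slab $w_0$ to the droplet $Y_{n,q}$ by exchanges, at height at most $L+w_0+10\le L+\gamma$. This path has resistance at most $C\epsilon^{-L-\gamma}=C/(p\epsilon^L)$.

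Since $w_0\le L/4-1$, the droplet has $P\le2\sqrt n+2\le L$. By Lemma 1(i), it is joined to $\mathcal B$ by flips with resistance at most $C/(p\epsilon^L)$. Adding the fifteen steps from $w_1$ to $w_0$, each given by Eq. (S6), we get

$$\mathcal R(w_1,\mathcal B)\le\frac{15}{2L\nu\,p\epsilon^{L+1}}+\frac C{p\epsilon^L}.$$

All slabs together have weight at most $2L^2\epsilon^L$. We now use (T1), Step 1, and the sign symmetry between $w_1$ and $L-w_1$. For small $\epsilon$ they give

$$\mathbb E\big[p\epsilon(\tau-\tau_1)\,\big|\,\text{history up to }\tau_1\big]\le\mu,\qquad \mu=\frac{15L}{\nu}+1=O(L). \tag{S9}$$

**Step 4: moments.** By Eq. (S2) and the Markov property, $p\epsilon\tau$ has uniformly exponential tails. By Eq. (S4), $1/(p\epsilon\tau)$ is uniformly integrable.

Equations (S8) and (S9) then show that all limit points of $\mathbb E[p\epsilon\tau]$ lie in $[\mathbb E\Theta,\ \mathbb E\Theta+\mu]$.

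For the inverse, $\tau\ge\tau_1$ gives $\limsup\mathbb E[1/(p\epsilon\tau)]\le\mathbb E\Theta^{-1}$. The conditional Jensen inequality and Eq. (S9) give

$$\liminf\mathbb E\frac1{p\epsilon\tau}\ge\mathbb E\frac1{\Theta+\mu}\ge\mathbb E\Theta^{-1}-\mu\,\mathbb E\Theta^{-2}.$$

For the random walk, optional stopping gives

$$\mathbb E\Theta=\frac{D_1^2}{2\nu},\qquad \mathbb Ee^{-s\Theta}=\frac1{\cosh(D_1\theta)}\quad\text{with } s=2\nu(\cosh\theta-1).$$

Integrating over $s$, and using $\int_0^\infty x\,dx/\cosh x=2G$, we find

$$\mathbb E\Theta^{-1}=2\nu\int_0^\infty\frac{\sinh\theta\,d\theta}{\cosh(D_1\theta)}=\frac{4G\nu}{D_1^2}\,[1+O(L^{-2})].$$

In the same way, $\mathbb E\Theta^{-2}=\int_0^\infty s\,\mathbb Ee^{-s\Theta}\,ds=O(L^{-4})$. Since $\nu=4+O(1/L)$ and $D\ge L/4$, Eq. (9) follows for a start from a slab.

**Step 5: the random start.** By Eq. (S5), the event $\mathcal N$ contributes at most $C\epsilon^2$ to $\mathbb E[p\epsilon\tau]$ and at most $C\epsilon$ to $\mathbb E[1/(p\epsilon\tau)]$. Outside $\mathcal N$, the process reaches a slab of width $L/2$ after the delay $\sigma_0$, and $\mathbb E[p\epsilon\sigma_0]\le C\epsilon^3$. By the uniform integrability in Step 4, this delay changes neither limit. ∎
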